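\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\sue}{\subseteq}
\newcommand{\sqleq}{\sqsubseteq}
\newcommand{\diff}{\smallsetminus}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\os}{\mathfrak{o}}
\newcommand{\cs}{\mathfrak{c}}
\newcommand{\bs}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{cf}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Fi}{\mathsf{Filt}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\Ex}{\mathsf{E}}
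\newcommand{\R}{\mathsf{R}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\stf}{\mathsf{fi}}
\newcommand{\fts}{\mathsf{su}}
\newcommand{\fit}{\mathtt{fit}}
\newcommand{\inOp}{\mathsf{int}}

\begin{document}

\title{Filter extensions via hereditary classes of sublocales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Abstract.}
Jakl and Suarez proved that five lattices of filters of a frame, obtained from the strongly exact, exact, regular, Scott-open and completely prime filters, are subcolocales of the coframe of all filters. They also matched each with a lattice of fitted sublocales and characterised it in the manner of a canonical extension. We give a short proof of this theorem from textbook facts about open and closed sublocales. The five cases are instances of one proposition on classes of sublocales that are stable under intersection with closed sublocales. The Moshier--Pultr--Suarez theorem and Johnstone's localic Hofmann--Mislove theorem, on which the original proof relies, are proved along the way. No choice principle, transfinite induction, fixed-point theorem or duality is used.
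\end{abstract}

\tableofcontents

\section{Introduction}

Jakl \cite{Jak20} carried canonical extensions over from lattices \cite{GH01} to frames, where they turn out to be lattices of intersections of Scott-open filters. Around the same time, several lattices of sublocales were studied as extensions of a frame: joins of closed sublocales \cite{PPT19}, fitted sublocales \cite{MPS20} and joins of complemented sublocales \cite{Arr22}. The two lines of work were brought together by Jakl and Suarez \cite{JS25}.

Their main theorem concerns the following classes of filters of a frame $L$:
\begin{itemize}
\item the strongly exact filters $\SE(L)$, the exact filters $\Ex(L)$ and the regular filters $\R(L)$;
\item the intersections $\J(\SO(L))$ of Scott-open filters and the intersections $\J(\CP(L))$ of completely prime filters.
\end{itemize}
It says, first, that under reverse inclusion of filters all the arrows in
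\begin{equation}\label{eq:filters}
\begin{tikzcd}[row sep=1em, column sep=1.5em]
\R(L) \rar[hook] & \Ex(L) \ar[hook]{rd} \\
&& \SE(L) \rar[hook] & \Fi(L) \\
\J(\CP(L)) \rar[hook] & \J(\SO(L)) \ar[hook]{ru}
\end{tikzcd}
\end{equation}
are subcolocale inclusions. Second, these five classes are isomorphic, position by position, to
\begin{equation}\label{eq:sublocales}
\begin{tikzcd}[row sep=1em, column sep=1.5em]
\fit[\Sl_c(L)] \rar[hook] & \fit[\Sl_b(L)] \ar[hook]{rd} \\
&& \Sl_o(L) \\
\fit[\Sl_{sp}(L)] \rar[hook] & \fit[\Sl_k(L)] \ar[hook]{ru}
\end{tikzcd}
\end{equation}
where $\Sl_o(L)$ consists of the fitted sublocales, $\fit$ is the fitting, and $\Sl_c(L)$, $\Sl_b(L)$, $\Sl_k(L)$, $\Sl_{sp}(L)$ consist of the joins of closed, locally closed, compact and one-point sublocales, respectively. Third, each of the five lattices is determined by a density axiom and a compactness axiom. The full statement is Theorem~\ref{t:main} below.

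The proof in \cite{JS25} starts from the filters. It develops the theory of polarities, establishes the inclusions in \eqref{eq:filters} one by one, verifies a stability condition for each of five kinds of filters, and then translates each class into sublocales. It also imports two theorems. One is the description of strongly exact filters by Moshier, Pultr and Suarez \cite{MPS20}. The other is Johnstone's correspondence between Scott-open filters and compact fitted sublocales \cite{Joh85}. The hard half of the latter has been proved by transfinite induction \cite{Joh85}, with powerlocales \cite{Vic97}, by Pataraia's fixed-point theorem \cite{Esc03}, by Zorn's Lemma \cite{JS25} and by Priestley duality \cite{BBM25}. A recent preprint of Bezhanishvili and Melzer \cite{BM26} obtains both theorems from a study of weakly prime sets, in the setting of Priestley duality.

\medskip

In this paper we start from the sublocales instead. The five classes
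\[
\text{closed}\sue\text{locally closed}\sue\text{all},
\qquad
\text{at most one point}\sue\text{compact}\sue\text{all}
\]
are stable under intersection with closed sublocales, and the inclusions between them are evident. For every class with this stability property, Proposition~\ref{p:hereditary} produces a subcolocale of $\Fi(L)$ and describes its members as the filters closed under certain meets. Its proof consists of two applications of a single identity, \eqref{eq:key}.

It then remains to recognise the five subcolocales. In four cases this amounts to reading a definition. In particular, the theorem of \cite{MPS20} and the description of exact filters in \cite{JS25} become the same statement, and we never need to know how exact or strongly exact meets behave under joins. The fifth case is Johnstone's theorem, which we prove by writing down one element of $L$ (Lemma~\ref{l:johnstone}). The universal properties are checked directly in Section~\ref{s:extensions}.

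The statements we prove are known, and several ingredients have precedents. Our stability property is the geometric form of condition (scl) in \cite[Section~5.5]{JS25}. Item 2 of Proposition~\ref{p:hereditary} adapts that argument and Suarez's proof that fitting takes codense subcolocales to subcolocales \cite{Sua25}. The family $\{f\vee b\mid f\in F\}$ in item 3 is the one used for exact filters in \cite[Section~5.3]{JS25}. The element in Lemma~\ref{l:johnstone} is a Jacobson radical. For the filter $\{1\}$ of a compact frame it is the saturation of Banaschewski and Harting \cite{BH85}, see also \cite{Sim10}, and radicals relative to Scott-open filters are studied by Misselbeck-Wessel and Schuster \cite{MS23}. We claim no novelty for this construction. What we contribute is the reduction of the whole theorem to these two short arguments.

\section{Frame theory preliminaries}

We work in ZF and fix a frame $L$, with Heyting implication $\to$. Directed sets are non-empty. For a subset $A$ of a complete lattice, $\J(A)$ denotes the set of all joins of subsets of $A$. The facts recalled in this section are standard, see \cite{PP12}.

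\subsection{Sublocales}

The sublocales of $L$ are the subsets that are closed under all meets and under the maps $a\to(-)$ for $a\in L$. They form a complete distributive lattice $\Sl(L)$, in which meets are intersections and the least element is $\mathsf O=\{1\}$. The \emph{open} and \emph{closed} sublocales
\[
\os(a)=\{s\in L\mid a\to s=s\}
\qquad\text{and}\qquad
\cs(a)=\up a
\]
are complements of each other. The map $\os\colon L\to\Sl(L)$ is an order embedding that preserves finite meets and all joins, and $\cs(x)\cap\cs(z)=\cs(x\vee z)$. Intersections of open sublocales are called \emph{fitted}, and they form the poset $\Sl_o(L)$.

\subsection{Coframes and filters}

A \emph{coframe} is a complete lattice $C$ with a \emph{difference} operation, satisfying $u\diff v\leq w$ iff $u\leq v\vee w$. A \emph{subcolocale} of $C$ is a subset closed under all joins and under the maps $(-)\diff v$ for $v\in C$. It is a coframe with the joins and differences of $C$. Hence an inclusion between two subcolocales of $C$ is itself a subcolocale inclusion.

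Let $\Fi(L)$ be the set of filters of $L$, including $L$ itself, with $F\sqleq G$ meaning $F\supseteq G$. Joins in $\Fi(L)$ are intersections, the empty one being $L$. This lattice is a coframe, with
\begin{equation}\label{eq:diff}
H\diff G=\{a\in L\mid a\vee z\in H\text{ for all }z\in G\}.
\end{equation}
Indeed, the right-hand side is a filter by distributivity, and it contains a filter $F$ exactly when $F\cap G\sue H$.

The meet of $M\sue L$ is \emph{exact} if $\bigwedge_{m\in M}(m\vee x)=(\bigwedge M)\vee x$ for all $x$, and \emph{strongly exact} if $\bigcap_{m\in M}\os(m)=\os(\bigwedge M)$. A filter $F$ is
\begin{itemize}
\item \emph{exact}, or \emph{strongly exact}, if it is closed under meets of the respective kind;
\item \emph{regular} if $F=\{1\}\diff G$ for some filter $G$;
\item \emph{Scott-open} if it meets every directed set whose join lies in $F$;
\item \emph{completely prime} if it meets every set whose join lies in $F$.
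\end{itemize}
The completely prime filters are the sets $\{a\mid a\nleq p\}$ with $p$ \emph{prime}, that is, with $p\neq1$ and such that $x\wedge y\leq p$ implies $x\leq p$ or $y\leq p$.

\subsection{Neighbourhood filters}

For a sublocale $S$ and a filter $F$ put
\[
\stf(S)=\{a\in L\mid S\sue\os(a)\},
\qquad
\fts(F)=\bigcap_{a\in F}\os(a),
\qquad
\fit(S)=\fts(\stf(S)).
\]
Then $\stf(S)$ is a filter, and $\fit(S)$ is the least fitted sublocale containing $S$. Directly from the definitions,
\begin{equation}\label{eq:fi}
\stf\Big(\bigvee_i S_i\Big)=\bigcap_i\stf(S_i)
\qquad\text{and}\qquad
\stf(\fit(S))=\stf(S).
\end{equation}
Both $\stf$ and $\fts$ are monotone, and $\fts(\stf(S))=S$ for fitted $S$. So $\stf$ is an order embedding of $\Sl_o(L)$ into $\Fi(L)$, inverted on its image by $\fts$.

\section{Filter extensions}\label{s:extensions}

Let $\F$ be any set of filters. Following \cite{JS25}, an \emph{$\F$-extension} of $L$ is a map $e\colon L\to C$ into a complete lattice that satisfies two axioms.
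\begin{itemize}
\item[(D)] The set $\{\bigwedge e[F]\mid F\in\F\}$ generates $C$ under joins, and $e[L]$ generates $C$ under meets.
\item[(C)] For $F\in\F$ and $a\in L$, the inequality $\bigwedge e[F]\leq e(a)$ holds only if $a\in F$.
\end{itemize}
For $\F=\SO(L)$ this is the canonical extension of \cite{Jak20}. Existence and uniqueness are usually deduced from Birkhoff's polarities \cite{Bir48}, but it is quicker to verify them by hand (compare \cite[Section~3]{Sua24}).

\begin{proposition}\label{p:extension}
The map $e\colon L\to\J(\F)$ given by $e(a)=\bigcap\{F\in\F\mid a\in F\}$ is an $\F$-extension. For any $\F$-extension $e'\colon L\to C$ there is a unique isomorphism $\iota\colon C\to\J(\F)$ with $\iota\circ e'=e$.
\end{proposition}

\begin{proof}
For $G\in\J(\F)$ we have $G\sqleq e(a)$ iff $a\in G$. Hence the lower bounds of $e[G]$ in $\J(\F)$ are the filters $H \in \J(\F)$ that contain $G$, and so $\bigwedge e[G]=G$. These two facts give (D) and (C).

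Given $e'$, put $\iota(u)=\{a\mid u\leq e'(a)\}$. As $e'[L]$ generates $C$ under meets, $u\leq v$ iff $\iota(u)\supseteq\iota(v)$. The map $\iota$ takes joins to intersections, and by (C) it takes $\bigwedge e'[F]$ to $F$ for $F\in\F$. By (D) its image is therefore $\J(\F)$, so it is an isomorphism. Since $u\leq e'(a)$ iff $a\in\iota(u)$ iff $\iota(u)\sqleq e(a)$, we have $\iota(e'(a))=e(a)$. These values determine $\iota$, because isomorphisms preserve meets.
\end{proof}

\section{Hereditary classes of sublocales}

Since $\cs(z)$ is the complement of $\os(z)$, we have $S\cap\cs(z)\sue\os(a)$ iff $S\sue\os(a)\vee\os(z)=\os(a\vee z)$. In other words,
\begin{equation}\label{eq:key}
\stf(S\cap\cs(z))=\{a\in L\mid a\vee z\in\stf(S)\}.
\end{equation}

Call $\D\sue\Sl(L)$ \emph{hereditary} if $S\cap\cs(z)\in\D$ for all $S\in\D$ and $z\in L$. We write
\[
\N(\D)=\J(\stf[\D])
\]
for the set of intersections of neighbourhood filters of members of $\D$. We say that $b\in L$ is a \emph{$\D$-meet} of a set $M\sue\up b$ if
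\[
M\sue\stf(S)\implies b\in\stf(S)\qquad\text{for all }S\in\D.
\]
A filter is \emph{closed under $\D$-meets} if it contains every $\D$-meet of each of its subsets.

\begin{proposition}\label{p:hereditary}
Let $\D$ be hereditary.
\begin{enumerate}
\item The maps $\stf$ and $\fts$ restrict to mutually inverse isomorphisms $\fit[\J(\D)]\cong\N(\D)$.
\item $\N(\D)$ is a subcolocale of $\Fi(L)$.
\item A filter belongs to $\N(\D)$ if and only if it is closed under $\D$-meets.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:fi}, the order embedding $\stf$ of $\Sl_o(L)$ maps $\fit[\J(\D)]$ onto $\stf[\J(\D)]=\N(\D)$.

(2) The set $\N(\D)$ is closed under joins by definition. For $A\sue\D$ and a filter $G$, equations \eqref{eq:diff} and \eqref{eq:key} give
\[
\Big(\bigcap_{S\in A}\stf(S)\Big)\diff G=\bigcap_{S\in A,\ z\in G}\stf(S\cap\cs(z))\in\N(\D).
\]

(3) The filters $\stf(S)$ with $S\in\D$ are closed under $\D$-meets by definition, and so are their intersections. Conversely, let $F$ be closed under $\D$-meets, and let $b$ lie in every member of $\stf[\D]$ that contains $F$. We have to show that $b\in F$. It suffices to check that $b$ is a $\D$-meet of $M=\{f\vee b\mid f\in F\}\sue F$. So let $S\in\D$ and $M\sue\stf(S)$. By \eqref{eq:key}, $F\sue\stf(S\cap\cs(b))$. As $S\cap\cs(b)\in\D$, it follows that $b\in\stf(S\cap\cs(b))$. By \eqref{eq:key} again, $b=b\vee b\in\stf(S)$.
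\end{proof}

\section{Five hereditary classes}

We now compute $\N(\D)$ for the five classes from the Introduction.

\subsection{All sublocales}

The class $\Sl(L)$ is trivially hereditary, and $\fit[\J(\Sl(L))]=\Sl_o(L)$.

\begin{lemma}\label{l:all}
$\N(\Sl(L))=\SE(L)$.
\end{lemma}

\begin{proof}
An element $b$ is an $\Sl(L)$-meet of $M\sue\up b$ iff $\bigcap_{m\in M}\os(m)=\os(b)$. This equation implies $\os(\bigwedge M)\sue\os(b)$, and hence $b=\bigwedge M$. So the $\Sl(L)$-meets are the strongly exact meets, and item 3 of Proposition~\ref{p:hereditary} applies.
\end{proof}

\subsection{Locally closed sublocales}

The class $\D_{lc}$ of \emph{locally closed} sublocales $\os(y)\cap\cs(x)$ is hereditary because $\cs(x)\cap\cs(z)=\cs(x\vee z)$. Its joins are the \emph{smooth} sublocales, $\Sl_b(L)=\J(\D_{lc})$. Since $\stf(\os(y))=\up y$, equation \eqref{eq:key} gives
\begin{equation}\label{eq:lc}
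\stf(\os(y)\cap\cs(x))=\{a\mid y\leq a\vee x\}=\up y\diff\up x.
\end{equation}

\begin{lemma}\label{l:lc}
$\N(\D_{lc})=\Ex(L)$.
\end{lemma}

\begin{proof}
By \eqref{eq:lc}, $b$ is a $\D_{lc}$-meet of $M\sue\up b$ iff, for all $x$ and $y$, the inequality $y\leq\bigwedge_{m\in M}(m\vee x)$ implies $y\leq b\vee x$. This says that $\bigwedge_{m\in M}(m\vee x)=b\vee x$ for all $x$, and the case $x=0$ gives $b=\bigwedge M$. So the $\D_{lc}$-meets are the exact meets, and item 3 of Proposition~\ref{p:hereditary} applies.
\end{proof}

\subsection{Closed sublocales}

The class $\D_c\sue\D_{lc}$ of closed sublocales is hereditary for the same reason, and $\Sl_c(L)=\J(\D_c)$. Write $\cf(x)=\stf(\cs(x))$. Taking $y=1$ in \eqref{eq:lc} gives $\cf(x)=\{a\mid a\vee x=1\}$.

\begin{lemma}\label{l:closed}
$\N(\D_c)=\R(L)$.
\end{lemma}

\begin{proof}
Let $G$ be the filter generated by a set $A\sue L$. Then $a\in\bigcap_{x\in A}\cf(x)$ iff $A\sue\cf(a)$ iff $G\sue\cf(a)$ iff $a\in\{1\}\diff G$. As $A$ varies, $G$ ranges over all filters.
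\end{proof}

\subsection{Compact sublocales}

A sublocale $S$ is \emph{compact} if each cover $S\sue\bigvee_{a\in A}\os(a)$ has a finite subcover. Since $\os$ preserves joins, and $\bigvee A$ is the directed join of the finite joins from $A$, this means precisely that $\stf(S)$ is Scott-open. The class $\D_k$ of compact sublocales is hereditary by \eqref{eq:key}, as $(-)\vee z$ preserves directed joins. We put $\Sl_k(L)=\J(\D_k)$.

It remains to see that every Scott-open filter is a neighbourhood filter. This is Johnstone's result \cite[Lemma~3.4]{Joh85}, and the following proof is self-contained.

\begin{lemma}\label{l:johnstone}
If $F$ is a Scott-open filter, then $F=\stf(\fts(F))$.
\end{lemma}

\begin{proof}
Clearly $F\sue\stf(\fts(F))$. Suppose that $\fts(F)\sue\os(b)$, and put
\[
I=\{y\in L\mid \forall z\in L.\ \ y\vee z\in F\implies b\vee z\in F\},
\qquad
r=\bigvee I.
\]
The set $I$ contains $b$. It is closed under binary joins, since for $y,y'\in I$
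\[
y\vee y'\vee z\in F\implies b\vee y'\vee z\in F\implies b\vee b\vee z\in F.
\]
So $I$ is directed. If $r\vee z\in F$, then Scott-openness gives $y\vee z\in F$ for some $y\in I$, whence $b\vee z\in F$. Thus $r\in I$.

Let $f\in F$. If $(f\to r)\vee z\in F$, then $r\vee z\geq f\wedge((f\to r)\vee z)\in F$, and so $b\vee z\in F$. Thus $f\to r\in I$, which gives $f\to r=r$, that is, $r\in\os(f)$.

Consequently $r\in\fts(F)\sue\os(b)$. As $b\leq r$, we get $r=b\to r=1$. So $1\in I$, and $z=0$ yields $b\in F$.
\end{proof}

\begin{corollary}\label{c:compact}
$\stf[\D_k]=\SO(L)$, and hence $\N(\D_k)=\J(\SO(L))$.
\end{corollary}

\begin{proof}
Compact sublocales have Scott-open neighbourhood filters. Conversely, a Scott-open $F$ is the neighbourhood filter of $\fts(F)$, which is therefore compact.
\end{proof}

\subsection{One-point sublocales}

If $p$ is prime, then $a\to p=1$ for $a\leq p$, and $a\to p=p$ otherwise, because $a\wedge(a\to p)\leq p$. So $\bs(p)=\{p,1\}$ is a sublocale with $\stf(\bs(p))=\{a\mid a\nleq p\}$. Let $\D_{pt}$ consist of these \emph{one-point} sublocales and $\mathsf O$. It is hereditary, since a sublocale contained in $\bs(p)$ is $\bs(p)$ or $\mathsf O$. Its joins are the \emph{spatial} sublocales, $\Sl_{sp}(L)=\J(\D_{pt})$.

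\begin{lemma}\label{l:points}
$\N(\D_{pt})=\J(\CP(L))$ and $\D_{pt}\sue\D_k$.
\end{lemma}

\begin{proof}
We have $\stf[\D_{pt}]=\CP(L)\cup\{L\}$. Here $L$ is the empty intersection, and all these filters are Scott-open.
\end{proof}

\subsection{The big picture}

\begin{theorem}[Jakl--Suarez]\label{t:main}
Let $L$ be a frame.
\begin{enumerate}
\item Every class in \eqref{eq:filters} is a coframe, and every arrow there is a subcolocale inclusion.
\item The maps $\fts$ and $\stf$ restrict to mutually inverse isomorphisms
\begin{gather*}
\SE(L)\cong\Sl_o(L),\qquad
\Ex(L)\cong\fit[\Sl_b(L)],\qquad
\R(L)\cong\fit[\Sl_c(L)],\\
\J(\SO(L))\cong\fit[\Sl_k(L)],\qquad
\J(\CP(L))\cong\fit[\Sl_{sp}(L)].
\end{gather*}
In particular, every arrow in \eqref{eq:sublocales} is a subcolocale inclusion.
\item These five lattices are the $\F$-extensions of $L$, unique up to a unique isomorphism, for $\F=\SE(L)$, $\Ex(L)$, $\R(L)$, $\SO(L)$ and $\CP(L)$, respectively.
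\end{enumerate}
\end{theorem}

\begin{proof}
Apply the monotone operation $\N$ to the chains of hereditary classes
\[
\D_c\sue\D_{lc}\sue\Sl(L)
\qquad\text{and}\qquad
\D_{pt}\sue\D_k\sue\Sl(L).
\]
By Lemmas~\ref{l:all}, \ref{l:lc}, \ref{l:closed}, \ref{l:points} and Corollary~\ref{c:compact}, the result is \eqref{eq:filters}. By Proposition~\ref{p:hereditary}, each $\N(\D)$ is a subcolocale of $\Fi(L)$ and is isomorphic to $\fit[\J(\D)]$. This proves (1) and (2). In each case $\N(\D)=\J(\F)$ for the stated $\F$, so (3) is Proposition~\ref{p:extension}.
\end{proof}

\begin{remark}
Under Zorn's Lemma, an element outside a Scott-open filter lies below a maximal such element, and that element is prime \cite{KP94}. Then $\J(\CP(L))=\J(\SO(L))$, and the lower rows of \eqref{eq:filters} and \eqref{eq:sublocales} collapse. This cannot be proved in ZF. Applied to the filter $\{1\}$ in the frame of ideals of a Boolean algebra, the equality yields the Prime Ideal Theorem (cf.\ \cite{BE93}). Theorem~\ref{t:main} holds whether or not the rows collapse.
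\end{remark}

\section{Immediate consequences}

We finish by recovering the companion results announced in the introduction of \cite{JS25} on subfitness, fit frames and polarities.

\subsection{Subfit and fit frames}

The frame $L$ is \emph{subfit} if $\cf(a)\sue\cf(b)$ implies $a\leq b$, and \emph{fit} if every sublocale is fitted. A fit frame is subfit, since there $\cf(a)\sue\cf(b)$ gives $\cs(b)\sue\cs(a)$.

\begin{corollary}\label{c:subfit}
The following are equivalent.
\begin{enumerate}
\item $L$ is subfit.
\item $\up a=\{1\}\diff\cf(a)$ for every $a$.
\item $\up a=\bigcap\{\cf(x)\mid\cf(x)\sqleq\up a\}$ for every $a$.
\item $\Ex(L)=\R(L)$.
\end{enumerate}
If $L$ is fit, then $\Sl_c(L)=\Sl_b(L)\sue\Sl_o(L)$ and $\Sl_{sp}(L)\sue\Sl_k(L)\sue\Sl_o(L)$ are subcolocale inclusions.
\end{corollary}

\begin{proof}
We have $\cf(x)\sqleq\up a$ iff $x\in\cf(a)$. So the right-hand sides of (2) and (3) both equal $\{b\mid\cf(a)\sue\cf(b)\}$, which by Lemma~\ref{l:closed} is the smallest regular filter containing $a$. Thus each of (1), (2), (3) says that all principal filters are regular. In that case the subcolocale $\R(L)$ contains all intersections of filters $\up y\diff\up x$, and (4) follows from \eqref{eq:lc} and Lemma~\ref{l:lc}. Conversely, (4) makes principal filters regular, as they are exact.

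If $L$ is fit, then (4) holds and $\fit$ is the identity, so the last claim is item 2 of Theorem~\ref{t:main}.
\end{proof}

\subsection{Polarities and interiors}

By definition, the Galois closed subsets of $L$ for the polarity $(\F,L,\ni)$ are the intersections of members of $\F$. Likewise, after identifying $\os[L]$ with $L$, those for the polarity $(\D,\os[L],\sue)$ are the members of $\N(\D)$. So each lattice in Theorem~\ref{t:main} is the lattice of Galois closed sets of both polarities, for the corresponding $\F$ and $\D$.

Finally, put $\inOp_\D(T)=\bigvee\{S\in\D\mid S\sue T\}$. For $S\in\J(\D)$ and fitted $T$ we have $\fit(S)\sue T$ iff $S\sue T$ iff $S\sue\inOp_\D(T)$. An adjunction restricts to an isomorphism between the images of its two maps, and therefore
\[
\N(\D)\cong\fit[\J(\D)]\cong\inOp_\D[\Sl_o(L)].
\]

\end{document}
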